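\documentclass[11pt,twoside]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\LL}{\mathbb L}
\newcommand{\ii}{\mathrm i}
\newcommand{\T}{\mathcal T}
\newcommand{\tw}{\mathtt w}
\newcommand{\tb}{\mathtt b}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\adj}{adj}

\begin{document}

\title[The height in the gas phase]{The law of the height and of its maximum in the gas phase of periodic domino tilings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In a gas phase of a doubly periodic domino tiling model, the height function has bounded variance. We determine its distribution. For arbitrary positive periodic weights on the square lattice and for every gas phase, the height at a face has exactly the law of one coordinate of a discrete Gaussian vector. The parameters are the period matrix of the spectral curve and a point of its Jacobian. For the two-periodic weights, this identifies the noise that accompanies the Airy line ensemble at the liquid-gas boundary. We then prove a Poisson limit theorem for the high points, and show that the maximum of the height is concentrated on two explicit values. The weights need not be generic, and no low temperature assumption is made.
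\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Periodic domino tilings and their gas phases}

Draw the square lattice with white vertices $\tw_{x,y}=(x,y)$ and black vertices $\tb_{x,y}=(x+\frac12,y+\frac12)$, for $x,y\in\Z$. Two vertices are adjacent if they differ by $(\pm\frac12,\pm\frac12)$, and a face is named after its center. Give the edges positive weights that are invariant under $\LL=k\Z\times\ell\Z$. The \emph{Kasteleyn matrix} $K(\tw,\tb)$ is the weight of the edge $\tw\tb$, with a minus sign when $\tb=\tw-(\frac12,\frac12)$, and is zero if there is no such edge. On functions satisfying
\[
\psi(\tb+(k,0))=z^{-1}\psi(\tb),\qquad \psi(\tb+(0,\ell))=w\,\psi(\tb),
\]
it acts as a square matrix $K(z,w)$ of size $k\ell$. Put $P(z,w)=\det K(z,w)$. The \emph{amoeba} is the image of $\{P=0\}$ under $\mathrm{Log}(z,w)=(\log|z|,\log|w|)$. We call the bounded components of its complement \emph{holes}.

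Fix a hole and a point $(\log r_1,\log r_2)$ in it. Let $K^{-1}$ be the inverse of $K$ obtained by Fourier inversion of $K(z,w)^{-1}$ on the torus $|z|=r_1$, $|w|=r_2$. By \cite{Ken97,KOS06}, the formula
\begin{equation}\label{local}
\Prob(e_1,\dots,e_r\text{ are dimers})=\det\big[K(\tw_i,\tb_i)K^{-1}(\tb_i,\tw_j)\big]_{i,j=1}^r
\end{equation}
for distinct edges $e_i=\tw_i\tb_i$ defines an ergodic Gibbs measure on dimer coverings, or equivalently on domino tilings. It depends only on the hole, and is called a \emph{gas phase} or \emph{smooth phase}. The \emph{height function} $h$ lives on the faces. It increases by $\mathbf 1_e-\frac14$ when an edge $e$ is crossed with its black vertex on the left, where $\mathbf 1_e$ indicates that $e$ is a dimer. This is one quarter of the height used in \cite{BCJ18}.

Kenyon, Okounkov and Sheffield \cite{KOS06} proved that height differences have logarithmically growing variance in a liquid phase and bounded variance in a gas phase. Two questions about the gas phase follow at once. What is the law of the height at a face, and how high does the surface get in a large region?

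The first question has become part of the description of the liquid-gas boundary. For the two-periodic Aztec diamond, Beffara, Chhita and Johansson \cite{BCJ18} found the Airy point process at this boundary after averaging out the gas fluctuations; see also \cite{BCJ22}. Chhita, Dauvergne and Finn \cite{CDF26} then proved that, without averaging, the height converges to the height of the Airy line ensemble plus an independent noise. They describe this noise as the height of a face in the full-plane gas phase. The second question has been studied for other localized surfaces, such as the discrete Gaussian model \cite{LMS16} and the three-dimensional Ising interface \cite{GL21}, at sufficiently low temperature. To our knowledge, neither question has been answered for general periodic dimer weights. We answer both, for every gas phase on the square lattice.

Our starting point is the mechanism by which \cite{BCJ18} removes the gas. Restricted to a line, the gas kernel has the symbol of a projection \cite[Section 5]{BCJ18}. The bulk of the line therefore cancels from the cumulants of a height difference, and what remains at the two endpoints disappears after averaging. We average at one endpoint only. The contribution of the other endpoint is then the height of a single face, and we evaluate it exactly on the spectral curve.

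Several earlier ideas enter this evaluation. The description of periodic tilings by block Toeplitz matrices is developed in \cite{BD19,BB23}, and our trace formula is of the type found by Widom \cite{Wid74}. Theta functions were obtained from $2\times2$ symbols of a similar kind in the study of spin chain entanglement \cite{IJK05,IMM08}. In genus one, the form of the answer is also suggested by corner transfer matrices \cite{Bax82,Pes04}. Solving a matrix factorization problem with a twisted Szeg\H o kernel is an idea we take from \cite{Kor04}. The closest result for dimers is due to Berggren and Nicoletti \cite{BN25}. They show, for generic weights, that the spatial averages of the height over the gas regions of a large Aztec diamond are asymptotically discrete Gaussian. Those variables measure the displacement of whole facets. Ours is the fluctuation of one face relative to its facet, and its law turns out to come from the same family, with no limit taken.

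\subsection{Definition of the centered height and of the discrete Gaussian}\label{sec:def}

Write $\bar h(f)-\bar h(f')$ for the height difference $h(f)-h(f')$ minus its mean. The \emph{centered height} of a face $f$ is
\begin{equation}\label{Hdef}
H(f)=\lim_{J\to\infty}\frac1J\sum_{N=1}^J\big(\bar h(f)-\bar h(f+(Nk,0))\big).
\end{equation}
We show in Lemma \ref{lem:H} that the limit exists, and that $H$ is the only $\LL$-stationary field of mean zero with the increments of $\bar h$.

The curve $\{P=0\}$ is a Harnack curve \cite{KOS06,KO06}. Let $\Sigma$ be its compact normalization and $g$ the genus of $\Sigma$. Complex conjugation fixes $g+1$ circles $A_0,\dots,A_g\subset\Sigma$. The map $\mathrm{Log}$ sends the \emph{compact ovals} $A_1,\dots,A_g$ homeomorphically onto the boundaries of the holes. Orient them so that these images run clockwise, and let $A_1$ correspond to the hole that we fixed.

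Let $B_1,\dots,B_g$ be the homology classes that change sign under conjugation and have intersection numbers $A_i\circ B_j=\delta_{ij}$. Let $\omega=(\omega_1,\dots,\omega_g)$ be the holomorphic forms with $\oint_{A_j}\omega_i=\delta_{ij}$. Then $\oint_{B_j}\omega_i=\ii Y_{ij}$, where $Y$ is real, symmetric and positive definite. Put
\[
\theta(x)=\sum_{n\in\Z^g}e^{-\pi n\cdot Yn+2\pi\ii n\cdot x}.
\]
We identify divisor classes of degree zero with their Abel images. Let $\Delta$ be Riemann's class, so that a class $D'$ of degree $g-1$ is effective if and only if $\theta(D'-\Delta)=0$; see \cite{Fay73}.

Any face can be moved to $f_0=(0,\frac12)$ by a translation and, if necessary, a rotation by $\pi/2$ about the origin. These maps preserve the colors, the height function and the curve $\Sigma$ with its ovals. It is thus enough to treat $f_0$. For a generic point $p\in\Sigma$, let $\psi_p$ span the kernel of $K(z(p),w(p))$, and set
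\[
u(p)=\big(\psi_p(\tb_{x,0})/\psi_p(\tb_{0,0})\big)_{0\le x<k}.
\]
Let $D$ be the least effective divisor that bounds the poles of all entries of $u$, and let $D_\infty$ be the polar divisor of $z$. Define
\[
\xi=\Delta-D+D_\infty .
\]
By Proposition \ref{prop:curve}, this class has degree zero and is represented by a vector $\xi\in\R^g$, unique modulo $\Z^g$. Finally, let $X$ be the \emph{discrete Gaussian vector} with
\begin{equation}\label{DG}
\Prob(X=m)\ \propto\ \exp\big(-\pi(m-\xi)\cdot Y^{-1}(m-\xi)\big),\qquad m\in\Z^g .
\end{equation}

\subsection{Main theorems}

\begin{thm}\label{thm:law}
For all positive periodic weights and every gas phase, $H(f_0)$ has the law of $X_1-\E X_1$. Equivalently, if $v$ is the first column of $Y/2\pi$, then for all $s\in\C$
\begin{equation}\label{mgf}
\E\,e^{sH(f_0)}=\exp\Big(\frac{Y_{11}}{4\pi}s^2-s\,v\cdot\nabla\log\theta(\xi)\Big)\,\frac{\theta(\xi+sv)}{\theta(\xi)} .
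\end{equation}
\end{thm}

Complete the square in \eqref{DG}. The sum over $m_2,\dots,m_g$ is then a positive, continuous and periodic function of its center. Hence the tails are known up to constants:
\begin{equation}\label{tail}
C^{-1}\le e^{\pi(n-\xi_1)^2/Y_{11}}\,\Prob(X_1=n)\le C,\qquad n\in\Z .
\end{equation}

The \emph{two-periodic weights} of \cite{CJ16,BCJ18} give weight $a\in(0,1)$ to the edges around the faces $(x,y+\frac12)$ with $x+y$ even, called $a$-faces. The edges around the faces with $x+y$ odd, called $b$-faces, have weight $1$. There is a single gas phase. Let $\mathbf K(\cdot)$ be the complete elliptic integral of the first kind, as a function of the modulus.

\begin{cor}\label{cor:two}
For the two-periodic weights, put $q=\exp\big(-\pi\mathbf K(\sqrt{1-a^4})/\mathbf K(a^2)\big)$. Then $\Prob(H(f)=n)\propto q^{n^2}$, where $n$ runs over $\Z$ if $f$ is an $a$-face and over $\Z+\frac12$ if $f$ is a $b$-face.
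\end{cor}

For a finite set $\Lambda\subset\LL$, define the integer
\[
\mathcal M_\Lambda=\max_{x\in\Lambda}H(f_0+x)+\E X_1 .
\]

\begin{thm}\label{thm:max}
Consider any gas phase, and let $|\Lambda|\to\infty$, with no condition on the shape of $\Lambda$.
\begin{enumerate}
\item If $n=n(\Lambda)\in\Z$ satisfies $|\Lambda|\,\Prob(X_1\ge n)\to\lambda\in(0,\infty)$, then the number of $x\in\Lambda$ with $H(f_0+x)+\E X_1\ge n$ converges in law to a Poisson variable of mean $\lambda$.
\item We have
\[
\sup_{n\in\Z}\Big|\Prob(\mathcal M_\Lambda<n)-e^{-|\Lambda|\,\Prob(X_1\ge n)}\Big|\to0 .
\]
\item Put $t_\Lambda=\xi_1+\sqrt{(Y_{11}/\pi)\log|\Lambda|}$. For every $\varepsilon>0$,
\[
\Prob\big(\lfloor t_\Lambda-\varepsilon\rfloor\le\mathcal M_\Lambda\le\lfloor t_\Lambda+\varepsilon\rfloor\big)\to1 .
\]
\end{enumerate}
\end{thm}

There are only finitely many translation classes of faces. So the maximum of $H$ over all faces in a box of side $L$ is $\sqrt{(2Y_{11}/\pi)\log L}$, up to a tight error.

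\subsection{Heuristic interpretation}

Nothing in this subsection is used in the proofs. To raise a face to height $n$, the surface needs $n$ nested level lines. Since its slope is bounded, most of them have length at least of order $n$, which accounts for the exponent $n^2$ in \eqref{tail}. We expect the flanks of the resulting peak to carry facets belonging to the other gas phases, and $X_2,\dots,X_g$ to record their positions.

For small $a$, Corollary \ref{cor:two} can be checked by hand. The cheapest way to raise an $a$-face uses four edges of weight $a$, and freezes four $b$-faces that otherwise have two configurations each. This costs $a^4/16$, which is the leading term of $q$.

\subsection{Organization}

Section \ref{sec:particles} introduces the particles on a line and their correlation kernel. Section \ref{sec:formulas} states the auxiliary results. Theorem \ref{thm:law} and Corollary \ref{cor:two} are proved in Section \ref{sec:law}, and Theorem \ref{thm:max} in Section \ref{sec:max}. The auxiliary results are proved in Sections \ref{sec:lemmas} and \ref{sec:curve}. Positive constants $c,C$ depend on the weights and on the gas phase, and may change from line to line.

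\section{The transfer matrix and the particle process}\label{sec:particles}

For a function $\psi$ on the black vertices, write $\psi_y(x)=\psi(\tb_{x,y})$. On row $y$ of the white vertices,
\[
K\psi=U_y\psi_y+V_y\psi_{y-1}.
\]
Each of $U_y,V_y$ has the form $d+d'S$, where $d,d'$ are invertible diagonal operators and $(S\varphi)(x)=\varphi(x-1)$. On functions with $\varphi(x+k)=z^{-1}\varphi(x)$ they become $k\times k$ matrices, indexed by $0,\dots,k-1$. The \emph{transfer matrix} is
\[
M(z)=M_\ell(z)\cdots M_1(z),\qquad M_y=-U_y^{-1}V_y .
\]
Taking a Schur complement shows that, up to a monomial factor, $P$ equals
\begin{equation}\label{Ptilde}
\tilde P(z,w)=\prod_{y=1}^\ell\det U_y(z)\cdot\det(w-M(z)).
\end{equation}
This polynomial has degree $\ell$ in $z$ and degree $k$ in $w$. Its coefficients of $w^k$ and $w^0$ are $\prod\det U_y$ and $\pm\prod\det V_y$, so its four corner coefficients are nonzero.

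The matrix $M$ is holomorphic at $z=0$, where the $U_y$ are triangular and invertible. It is also holomorphic at $z=\infty$, as one sees by multiplying $U_y$ and $V_y$ on the left by $S^{-1}$. The vector $u(p)$ is an eigenvector of $M(z(p))$ with eigenvalue $w(p)$.

Conjugating $K$ by the exponential of a linear function rescales $z$ and $w$, and changes neither the measure nor $Y$ and $\xi$. We may therefore assume that $r_1=r_2=1$. Then $K^{-1}$ decays exponentially. Since the hole is open, we may also assume that on $|z|=1$ the $U_y$ are invertible and $M$ has distinct eigenvalues.

Say that there is a \emph{particle} at $x\in\Z$ if $\tb_{x,0}$ is matched to a vertex of row $1$, and let $n_x$ be the indicator of this event. With $f_x=(x,\frac12)$, the definition of the height gives
\begin{equation}\label{increment}
h(f_x)-h(f_{x+1})=n_x-\tfrac12 .
\end{equation}
An operator on $\Z$ that commutes with translation by $k$ is a block matrix $(a_{i-j})$. Its \emph{symbol} is $a(z)=\sum_na_nz^n$.

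\begin{prop}\label{prop:proj}
The particles form a determinantal process with an exponentially decaying kernel $\Pi$. The symbol $\Pi(z)$ is the spectral projection of $M(z)$ for the eigenvalues outside the unit circle. In particular, $\Pi^2=\Pi$.
\end{prop}

\begin{proof}
Sum \eqref{local} over the two upward edges at each black vertex. By multilinearity, the process is determinantal with kernel
\[
\Pi(x,x')=\sum_{x''}K^{-1}(\tb_{x,0},\tw_{x'',1})\,V_1(x'',x').
\]
To find its symbol, solve $K(z,w)\psi=\eta$, where $\eta$ equals $V_1\varphi$ on row $1$ and vanishes on rows $2,\dots,\ell$. We get $\psi_1=M_1(\psi_0-\varphi)$, hence $w\psi_0=\psi_\ell=M(\psi_0-\varphi)$. Thus $\psi_0=(I-w(w-M)^{-1})\varphi$. The symbol is the average of this matrix over $|w|=1$, which is the stated projection.
\end{proof}

Solving the same system by Cramer's rule gives
\begin{equation}\label{cramer}
I-w(w-M(z))^{-1}=\frac{Q(z,w)}{P(z,w)},
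\end{equation}
where the entries of $Q$ are linear combinations of the cofactors of $K(z,w)$, with Laurent polynomial coefficients.

\section{Cumulant formulas and the spectral curve}\label{sec:formulas}

We state here the results on which the main proofs rest.

\begin{lemma}\label{lem:H}
The limit \eqref{Hdef} exists almost surely and in $L^r$ for every $r<\infty$. The field $H$ has mean zero, has the increments of $\bar h$, and commutes with the translations in $\LL$. It is the only integrable field with these properties.
\end{lemma}

A \emph{ray} from a face $f$ is a simple dual path that follows a horizontal or vertical half-line from $f$, staying within distance $1$ of it. To a ray $R$ we attach a function $\sigma_R$ on the edges, equal to $\pm1$ on the edges that it crosses and to $0$ elsewhere. The signs are chosen so that $\bar h(f)-\bar h(f')$ is the sum of $\sigma_R(e)(\mathbf 1_e-\E\mathbf 1_e)$ over the part of $R$ between $f$ and $f'$. Joint cumulants are denoted by $\kappa$, and the $r$th cumulant of a single variable by $\kappa_r$.

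\begin{lemma}\label{lem:cum}
Let $r\ge2$, and let $F_1,\dots,F_r$ be faces, not necessarily distinct.
\begin{enumerate}
\item Let $R_i$ be a ray from $F_i$, and suppose that $R_2,\dots,R_r$ point in the direction opposite to $R_1$. Then
\[
\kappa(H(F_1),\dots,H(F_r))=\sum_{e_1,\dots,e_r}\prod_{i=1}^r\sigma_{R_i}(e_i)\ \kappa(\mathbf 1_{e_1},\dots,\mathbf 1_{e_r}),
\]
and the sum converges absolutely.
\item We have $|\kappa(H(F_1),\dots,H(F_r))|\le(r-1)!\,C^re^{-c\,\mathrm{diam}\{F_1,\dots,F_r\}}$.
\item For all $x\in\LL\setminus\{0\}$ and $m\ge0$, we have $\big|\kappa_r\big(\sum_{i=0}^mH(f_0+ix)\big)\big|\le(m+1)(r-1)!\,C^r$.
\end{enumerate}
\end{lemma}

Let $E(p)$ be the rank one spectral projection of $M(z(p))$ for the eigenvalue $w(p)$. It is a meromorphic matrix function on $\Sigma$. Its values at the $k$ points over a generic $z$ sum to $I$. Since $\Sigma$ is connected, $E_{00}$ is not identically zero, and so $u$ is well defined. If $u^*$ denotes row $0$ of $E$, then $E=uu^*$ and $u^*u=1$. Moreover,
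\begin{equation}\label{orth}
u^*(p)u(q)=0\quad\text{for generic $p\ne q$ with $z(p)=z(q)$.}
\end{equation}
Let $\gamma=\{p\in\Sigma:|z(p)|=1,\ |w(p)|>1\}$, oriented by increasing $\arg z$. It is a union of smooth closed curves. By Proposition \ref{prop:proj},
\begin{equation}\label{PiE}
\Pi(z)=\sum_{p\in\gamma,\ z(p)=z}E(p).
\end{equation}

\begin{prop}\label{prop:curve}
For all positive periodic weights, the following hold.
\begin{enumerate}
\item The divisor $D-D_\infty$ has degree $g-1$, and its class is not effective.
\item The class $\xi$ is represented by a real vector.
\item The cycle $\gamma$ is homologous to $B_1$.
\end{enumerate}
\end{prop}

\section{Proof of Theorem \ref{thm:law}}\label{sec:law}

Throughout this section $s$ is real and small. Put $\tau(s)=\E e^{sH(f_0)}$, which is finite by Lemma \ref{lem:cum}(2). Let $\chi$ be multiplication by the indicator of $\{x\ge0\}$. For a symbol $a$, let $\T(a)=(a_{i-j})_{i,j\ge0}$ be the corresponding Toeplitz operator, and write $\T=\T(\Pi)=\chi\Pi\chi$. We express $\tau'/\tau$ first as a trace, then as a contour integral, and finally in terms of $\theta$.

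\begin{lemma}\label{lem:trace}
With $\alpha=e^s-1$, we have
\begin{equation}\label{trace}
\frac{\tau'(s)}{\tau(s)}=\tr\big[e^s(1+\alpha\T)^{-1}\T-\T\big].
\end{equation}
\end{lemma}

\begin{proof}
Let $N_R=n_0+\dots+n_{R-1}$, and let $\chi_R$ be the indicator of $[0,R)$. Apply Lemma \ref{lem:cum}(1), with the first ray pointing left and the others pointing right. By \eqref{increment}, for $r\ge2$,
\[
\kappa_r(H(f_0))=-\sum_{x<0}\lim_{R\to\infty}\kappa(n_x,N_R,\dots,N_R).
\]
For $x<0$ we have $\E e^{tn_x+sN_R}=\det\big(1+((e^t-1)\mathbf 1_x+\alpha\chi_R)\Pi\big)$. Taking the logarithmic derivative at $t=0$ and subtracting $\E n_x$ gives
\[
\sum_{r\ge2}\frac{s^{r-1}}{(r-1)!}\,\kappa(n_x,N_R,\dots,N_R)=\sum_{i\ge1}(-\alpha)^i\big(\Pi(\chi_R\Pi)^i\big)(x,x).
\]
Let $R\to\infty$ and sum over $x<0$. For small $s$ all sums converge absolutely, because $\Pi$ decays exponentially. We obtain
\[
\frac{\tau'(s)}{\tau(s)}=-\sum_{i\ge1}(-\alpha)^i\tr\big[\T^{i-1}\chi\Pi(1-\chi)\Pi\chi\big].
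\]
Since $\Pi^2=\Pi$, the trace class operator $\chi\Pi(1-\chi)\Pi\chi$ equals $\T-\T^2$. The right side is therefore $\tr[\alpha(1+\alpha\T)^{-1}(\T-\T^2)]$, which is \eqref{trace}.
\end{proof}

The symbol $\Phi=I+\alpha\Pi$ is analytic near the unit circle and close to $I$. It therefore has a Wiener--Hopf factorization $\Phi=\Phi_-\Phi_+$; see \cite{BS06}. Here $\Phi_+$ is holomorphic and invertible on $|z|\le1$, and $\Phi_-$ is holomorphic and invertible on $|z|\ge1$, including $\infty$.

\begin{lemma}\label{lem:WH}
We have
\begin{equation}\label{WH}
\frac{\tau'(s)}{\tau(s)}=\frac1{2\pi\ii}\oint_\gamma\tr\big[\Phi_+^{-1}\Phi_+'\,E\big]\,dz ,
\end{equation}
where $\Phi_+'$ is the derivative in $z$.
\end{lemma}

\begin{proof}
Put $a=\Phi_+^{-1}$ and $b=e^s\Phi_-^{-1}\Pi$. Since $\Pi$ is a projection, $ab=e^s\Phi^{-1}\Pi=\Pi$. Also $1+\alpha\T=\T(\Phi_-)\T(\Phi_+)$, so $e^s(1+\alpha\T)^{-1}\T=\T(a)\T(b)$. The operator in \eqref{trace} is thus $\T(a)\T(b)-\T(ab)$. Its $(i,j)$ block is $-\sum_{n\ge1}a_{i+n}b_{-n-j}$, and its trace is
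\[
-\sum_{n\ge1}n\tr(a_nb_{-n})=-\frac1{2\pi\ii}\oint_{|z|=1}\tr(a'b)\,dz=\frac1{2\pi\ii}\oint_{|z|=1}\tr\big[\Phi_+^{-1}\Phi_+'\,\Pi\big]\,dz .
\]
In the first equality we used that $a$ has no negative Fourier coefficients. Now apply \eqref{PiE}.
\end{proof}

\begin{lemma}\label{lem:theta}
On the part of $\Sigma$ where $|z|\le1$,
\begin{equation}\label{forms}
\tr\big[\Phi_+^{-1}\Phi_+'\,E\big]\,dz=s\,\omega_1+\big(\nabla\log\theta(\xi+sv)-\nabla\log\theta(\xi)\big)\cdot\omega .
\end{equation}
\end{lemma}

\begin{proof}
Let $\Psi=\Phi_+$ on $|z|<1$ and $\Psi=\Phi_-^{-1}$ on $|z|>1$. Fix a generic point $p$ with $|z(p)|<1$, and define
\[
\mathcal S_s(q)=\frac{u^*(p)\,\Psi(z(p))^{-1}\,\Psi(z(q))\,u(q)}{z(q)-z(p)},
\]
with $\Psi=I$ when $s=0$. On $|z|=1$ we have $\Phi_+u=\Phi_-^{-1}\Phi u$. Moreover $\Phi u=e^su$ on $\gamma$, and $\Phi u=u$ at the other points over the circle. Hence $\mathcal S_s$ is meromorphic off $\gamma$. Its boundary value on the left of $\gamma$, where $|z|<1$, is $e^s$ times its boundary value on the right.

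By \eqref{orth}, the only zero of the denominator that produces a pole is $q=p$. The poles of the denominator produce zeros along $D_\infty$. Therefore
\[
\operatorname{div}\mathcal S_s+p+D-D_\infty\ge0 .
\]
Let $Z$ be this effective divisor for $s=0$. By Proposition \ref{prop:curve}(1), it has degree $g$ and is the only effective divisor in its class. By Riemann's theorem and the definition of $\xi$, it is the zero divisor of $q\mapsto\theta(\xi+\int_p^q\omega)$.

The ratio $\rho=\mathcal S_s/\mathcal S_0$ has the same jump as $\mathcal S_s$, and satisfies $\operatorname{div}\rho\ge-Z$. Expanding $\Psi(z(q))$ at $q=p$ gives
\begin{equation}\label{drho}
\rho(p)=1,\qquad d\rho(p)=\tr\big[\Phi_+^{-1}\Phi_+'\,E(p)\big]\,dz .
\end{equation}
We compare $\rho$ with
\[
\tilde\rho(q)=\exp\Big(s\int_p^q\omega_1+s\iota\Big)\,\frac{\theta(\xi+sv+\int_p^q\omega)\ \theta(\xi)}{\theta(\xi+\int_p^q\omega)\ \theta(\xi+sv)} .
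\]
The same path from $p$ to $q$ is used in all integrals, and $\iota$ counts its crossings of $\gamma$ from right to left, minus those from left to right. The constants $\theta(\xi)$ and $\theta(\xi+sv)$ are nonzero, because $\theta$ is positive on $\R^g$ by \eqref{poisson} below.

The function $\tilde\rho$ does not depend on the path. Indeed, $\gamma$ is homologous to $B_1$. Adding $A_j$ to the path changes $\int\omega_1$ by $\delta_{1j}$ and $\iota$ by $-\delta_{1j}$. Adding $B_j$ leaves $\iota$ unchanged, multiplies the exponential by $e^{\ii sY_{1j}}$, and multiplies the theta quotient by $e^{-2\pi\ii sv_j}=e^{-\ii sY_{1j}}$.

So $\tilde\rho$ has the same jump as $\rho$. Its divisor is $Z'-Z$, where $Z'$ is the zero divisor of $\theta(\xi+sv+\int_p^q\omega)$. It follows that $\rho/\tilde\rho$ is meromorphic on $\Sigma$, with poles bounded by $Z'$. Since $\theta(\xi+sv)\ne0$, the class $Z'-p$ is not effective, and the only such functions are the constants. Evaluating at $p$ gives $\rho=\tilde\rho$. Differentiating at $q=p$ and using \eqref{drho} proves \eqref{forms} at generic points, and hence everywhere.
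\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:law}]
Insert \eqref{forms} into \eqref{WH}. Since $\frac1{2\pi\ii}\oint_\gamma\omega=v$, we find
\[
\frac{\tau'(s)}{\tau(s)}=\frac{Y_{11}}{2\pi}s+v\cdot\nabla\log\theta(\xi+sv)-v\cdot\nabla\log\theta(\xi).
\]
Integration gives \eqref{mgf} for small real $s$. Poisson summation gives
\begin{equation}\label{poisson}
\theta(x)=(\det Y)^{-1/2}\sum_{m\in\Z^g}e^{-\pi(m-x)\cdot Y^{-1}(m-x)} .
\end{equation}
Taking $x=\xi+sv$ shows that
\[
\E e^{s(X_1-\xi_1)}=e^{Y_{11}s^2/4\pi}\,\theta(\xi+sv)/\theta(\xi).
\]
Hence the right side of \eqref{mgf} is the moment generating function of $X_1-\E X_1$. Agreement near $s=0$ determines the law, and \eqref{mgf} then holds for all $s$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:two}]
Use the full lattice of periods, generated by $(1,1)$ and $(1,-1)$. Up to signs and a constant factor, the characteristic polynomial is then $\varkappa-Z-Z^{-1}-W-W^{-1}$, with $\varkappa=2(a+a^{-1})$; see \cite{CJ16}. Its curve has genus one, and is birational to the curve for $k=\ell=2$.

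Put $x=Z+Z^{-1}$. The holomorphic form is a multiple of $dx/\sqrt{(x^2-4)((\varkappa-x)^2-4)}$. The compact oval covers $[2,\varkappa-2]$ four times. The cycle $\{|Z|=1,\ |W|>1\}$ represents $\pm B_1$ and covers $[-2,2]$ twice. With $m=4/\varkappa=2a/(1+a^2)$, the standard evaluation of these two integrals and Landen's transformation give
\[
Y=\frac{\mathbf K(m)}{2\,\mathbf K(\sqrt{1-m^2})}=\frac{\mathbf K(a^2)}{\mathbf K(\sqrt{1-a^4})} .
\]
Thus $q=e^{-\pi/Y}$.

It remains to find $\xi$. Reflection in the vertical line through an $a$-face or a $b$-face preserves the measure and changes the sign of $H$. So the law at such a face is symmetric, which forces $\xi\in\{0,\frac12\}$ modulo $1$. By Lemma \ref{lem:trace}, the law of $H(f_0)$ is continuous in $a$. Hence $\xi$ does not depend on $a$.

The face $f_0$ is an $a$-face. At $a=0$ the graph splits into the boundaries of the $b$-faces, $K(z,w)$ is still invertible on the unit torus, and $\Pi(z)$ is constant. So the variance $\tr(\T-\T^2)$ tends to $0$ as $a\to0$. If $\xi=\frac12$ the variance would be at least $\frac14$, and therefore $\xi=0$.

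Finally, reflection in the line $y=\frac12$ gives $\E n_0=\frac12$. By \eqref{increment}, the height of the $b$-face $f_1$ lies in $\Z+\frac12$.
\end{proof}

\section{Proof of Theorem \ref{thm:max}}\label{sec:max}

We need to know that distant faces are almost independent, and that a high face rarely has a second high face nearby.

\begin{lemma}\label{lem:mix}
Fix $m\ge1$. Let $\mathcal A$ and $\mathcal B$ be events determined by the values of $H$ on two sets of at most $m$ faces, at distance at least $d$ from each other. Then
\[
|\Prob(\mathcal A\cap\mathcal B)-\Prob(\mathcal A)\Prob(\mathcal B)|\le C_me^{-c_md}.
\]
\end{lemma}

\begin{proof}
Let $H'$ and $H''$ be the two vectors of heights, and set
\[
G(s,t)=\E e^{s\cdot H'+t\cdot H''}-\E e^{s\cdot H'}\,\E e^{t\cdot H''} .
\]
By Lemma \ref{lem:cum}(2), the mixed terms of the cumulant series sum to $O(e^{-cd})$ on a small polydisc. Hence $|G|\le Ce^{-cd}$ there. By Theorem \ref{thm:law} and H\"older's inequality, $G$ is entire and is bounded on the polydisc of radius $2\pi$, uniformly in the faces. Apply the three circles theorem on complex lines through the origin. It gives $|G|\le Ce^{-c'd}$ on the polydisc of radius $\pi$.

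Each height takes its values in a fixed coset of $\Z$. By Fourier inversion, the probability of any single value of $(H',H'')$ factorizes up to an error $Ce^{-c'd}$. Sum over the $O(d^{2m})$ values with entries bounded by $d$, and bound the rest by \eqref{tail}.
\end{proof}

\begin{lemma}\label{lem:cluster}
There is $s_0>0$ such that, for all $x\in\LL\setminus\{0\}$ and $t\in\R$,
\[
\Prob\big(H(f_0)\ge t,\ H(f_0+x)\ge t\big)\le e^{1-s_0t}\,\Prob\big(H(f_0)\ge t\big).
\]
\end{lemma}

\begin{proof}
We first show that the FKG inequality survives conditioning on $\mathcal E=\{H(f)\ge t\}$. Let $\mathcal A$ and $\mathcal B$ be increasing events that depend on $H$ at finitely many faces. We claim that
\begin{equation}\label{fkg}
\Prob(\mathcal A\cap\mathcal B\cap\mathcal E)\,\Prob(\mathcal E)\ge\Prob(\mathcal A\cap\mathcal E)\,\Prob(\mathcal B\cap\mathcal E).
\end{equation}
Condition on the dimers outside a large box. By \eqref{Hdef}, this determines $H$ outside the box. The height functions that extend these values form a finite distributive lattice, and $\mathcal E$ is a sublattice. The logarithm of the weight of a configuration is an affine function of its heights, because each $\mathbf 1_e$ is. So \eqref{fkg} holds for the conditional measure, by \cite{FKG71}.

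The slope of a gas phase is interior to the Newton polygon \cite{KOS06}. The ergodic Gibbs measure of such a slope is extremal, that is, has trivial tail \cite[Theorem 9.1.1]{She05}. Letting the box grow, \eqref{fkg} follows from backward martingale convergence.

Now put $a_m=\Prob(H(f_0+ix)\ge t\text{ for }0\le i\le m)$. Apply \eqref{fkg} with $f=f_0+mx$, with $\mathcal A$ the event defining $a_m$, and with $\mathcal B=\{H(f+x)\ge t\}$. By stationarity, $a_{m+1}a_0\ge a_ma_1$. Hence
\[
a_m\ge a_0(a_1/a_0)^m .
\]
On the other hand, Lemma \ref{lem:cum}(3) gives $s_0>0$, independent of $x$ and $m$, such that
\[
\E\exp\Big(s_0\sum_{i=0}^mH(f_0+ix)\Big)\le e^{m+1}.
\]
Thus $a_m\le e^{(m+1)(1-s_0t)}$. Take $m$th roots and let $m\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:max}]
Write $p_n=\Prob(X_1\ge n)$, and call $x$ \emph{high} if $H(f_0+x)+\E X_1\ge n$. Each $x\in\LL$ is high with probability $p_n$.

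In the setting of (1), we have $n\to\infty$, and $\log|\Lambda|=O(n^2)$ by \eqref{tail}. The $r$th factorial moment of the number of high points is the sum, over $r$-tuples of distinct points of $\Lambda$, of the probability that all are high. Split each tuple into clusters by joining points at distance at most $d=n^3$. By Lemma \ref{lem:mix}, the probability factorizes over the clusters up to an error $O(e^{-cn^3})$. These errors sum to $O(|\Lambda|^re^{-cn^3})=o(1)$.

There are $O(|\Lambda|^md^{2(r-m)})$ tuples with $m<r$ clusters. For each of them the product is $O(e^{-s_0n}p_n^m)$, by Lemma \ref{lem:cluster}. Their total contribution is $O(n^{6r}e^{-s_0n})=o(1)$. The remaining $(1+o(1))|\Lambda|^r$ tuples contribute $p_n^r$ each. So the factorial moment tends to $\lambda^r$, which proves (1).

For (2), it is enough to consider sequences along which $|\Lambda|p_n\to\lambda\in[0,\infty]$. The case $\lambda=0$ follows from a union bound, and the case $0<\lambda<\infty$ from (1). If $\lambda=\infty$, increase $n$ if necessary so that $n\to\infty$ while still $|\Lambda|p_n\to\infty$. For any finite $\lambda'$, apply (1) to subsets $\Lambda'\subset\Lambda$ with $|\Lambda'|p_n\to\lambda'$. This gives $\limsup\Prob(\mathcal M_\Lambda<n)\le e^{-\lambda'}$, and $\lambda'$ is arbitrary.

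By \eqref{tail}, $|\Lambda|p_n$ tends to $\infty$ if $n\le t_\Lambda-\varepsilon$, and to $0$ if $n\ge t_\Lambda+\varepsilon$. So (3) follows from (2).
\end{proof}

\section{Proofs of Lemmas \ref{lem:H} and \ref{lem:cum}}\label{sec:lemmas}

By \eqref{local} and the decay of $K^{-1}$, the measure is mixing of all orders under $\LL$.

\begin{proof}[Proof of Lemma \ref{lem:H}]
Let $G_N=\bar h(f_0)-\bar h(f_{Nk})$. By \eqref{increment}, this is the centered number of particles in $[0,R)$, where $R=Nk$. Put $\Pi_R=\chi_R\Pi\chi_R$. For $r\ge2$,
\[
\kappa_r(G_N)=\tr p_r(\Pi_R),\qquad p_r(\lambda)=\partial_s^r\log\big(1+(e^s-1)\lambda\big)\big|_{s=0}.
\]
The polynomial $p_r$ vanishes at $0$ and $1$, so it is divisible by $\lambda-\lambda^2$. Since $\Pi^2=\Pi$, we have
\[
\Pi_R-\Pi_R^2=\chi_R\Pi(1-\chi_R)\Pi\chi_R .
\]
The trace norm of this operator is bounded uniformly in $R$, by exponential decay. This is the cancellation of the bulk found in \cite{BCJ18}. It shows that all moments of $G_N$ are bounded uniformly in $N$.

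Let $\vartheta$ be the translation by $(k,0)$, acting on configurations. Let $H_0$ be a weak limit point in $L^2$ of the averages $J^{-1}\sum_{N\le J}G_N$. It has mean zero and lies in every $L^r$. Average the identity
\[
G_N-G_N\circ\vartheta=G_1-G_1\circ\vartheta^N
\]
over $N\le J$. The ergodic theorem gives $H_0-H_0\circ\vartheta=G_1$.

Define $H(f)=H_0+\bar h(f)-\bar h(f_0)$. This field has mean zero and commutes with $\vartheta$. Two integrable fields of mean zero that have the same increments and commute with $\vartheta$ differ by a $\vartheta$-invariant variable. They are therefore equal. Applying this to $H$ and its conjugate by a vertical period shows that $H$ commutes with all of $\LL$. Finally, the average in \eqref{Hdef} equals $H(f)-J^{-1}\sum_{N\le J}H(f)\circ\vartheta^N$, which converges to $H(f)$ by the ergodic theorem.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:cum}]
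Let $L(e_i,e_j)$ be the matrix entry in \eqref{local}. For edges that may coincide,
\[
\E\prod_{i=1}^r\mathbf 1_{e_i}=\det\big[L(e_i,e_j)-\mathbf 1_{\{i>j,\ e_i=e_j\}}\big]_{i,j=1}^r .
\]
Indeed, subtracting the rows of two successive occurrences of an edge reduces this to the same formula with one occurrence fewer. The joint cumulant is the part of this determinant that comes from the $(r-1)!$ cyclic permutations $\pi$. Hence
\[
|\kappa(\mathbf 1_{e_1},\dots,\mathbf 1_{e_r})|\le C^r\sum_{\pi}\prod_{i=1}^re^{-2c|e_i-e_{\pi(i)}|}.
\]
Each cycle has length at least $|e_1-e_2|$. Use half of the decay to extract the factor $e^{-c|e_1-e_2|}$, and the other half to sum over $e_2,\dots,e_r$. For any functions with $|\sigma_i|\le1$, this gives
\begin{equation}\label{tree}
\sum_{e_1,\dots,e_r}\prod_{i=1}^r|\sigma_i(e_i)|\ |\kappa(\mathbf 1_{e_1},\dots,\mathbf 1_{e_r})|\le(r-1)!\,C^r\sum_e|\sigma_1(e)|\,e^{-c\,\mathrm{dist}(e,\,\mathrm{supp}\,\sigma_2)} .
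\end{equation}

For (1), the right side of \eqref{tree} is finite because $R_1$ and $R_2$ point in opposite directions. Stop each ray $R_i$ at a face $F_i'$ at distance about $iN$ from $F_i$. The truncated sum equals $\kappa(H(F_1)-H(F_1'),\dots,H(F_r)-H(F_r'))$. Expand this by multilinearity and let $N\to\infty$. Each variable $H(F_i')$ becomes independent of all the others, by mixing, and all moments are bounded. Since $r\ge2$, every term that contains some $H(F_i')$ tends to zero. This proves (1).

For (2), suppose without loss of generality that the horizontal extent of the set of faces is at least its vertical extent. Relabel so that $F_1$ is leftmost and $F_2$ is rightmost. Let $R_1$ point left and the other rays point right, and apply (1) and \eqref{tree}.

For (3), suppose that $x=(x_1,x_2)$ has $|x_1|\ge|x_2|$; the other case is symmetric. With $\mathcal H=\sum_iH(f_0+ix)$, we have
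\[
\kappa_r(\mathcal H)=\sum_{i=0}^m\kappa\big(H(f_0+ix),\mathcal H,\dots,\mathcal H\big).
\]
In each term, use a downward ray for the first variable and upward rays for all the heights in $\mathcal H$. The upward rays follow distinct columns, so the sum of their functions $\sigma_R$ is bounded by an absolute constant. They start on a line whose slope is at most $1$ in absolute value. An edge at depth $d$ on the downward ray is therefore at distance at least $d/\sqrt2-C$ from all of them. By \eqref{tree}, each of the $m+1$ terms is at most $(r-1)!\,C^r$ in absolute value.
\end{proof}

\section{Proof of Proposition \ref{prop:curve}}\label{sec:curve}

We use the following known facts, valid for all positive weights.
\begin{enumerate}
\item[(F1)] The polynomial $\tilde P$ is irreducible, and its zero set meets each torus $\{|z|=r_1,\ |w|=r_2\}$ in at most two points.
\item[(F2)] All solutions of $P=\partial_wP=0$ in $(\C^*)^2$ are real. Every singular point of the curve in $(\C^*)^2$ is an isolated real node, that is, the Hessian of $P$ there is definite.
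\item[(F3)] Over each compact oval, the real null vectors of $K(z,w)$ form a M\"obius band.
\end{enumerate}
The first two hold because the curve is Harnack \cite{KOS06,KO06,Mik00,MR01}. The third follows from the fact that the divisor of a vertex has exactly one point on each compact oval \cite[Theorem 1]{KO06}; see also \cite{BCT23,BB23}. It is enough to know this for smooth spectral curves. These are generic \cite{BN25}, and orientability over a given oval is unchanged by a small perturbation of the weights.

Let $\mathcal C$ be the closure of the curve in $\mathbb P^1\times\mathbb P^1$. We first examine the points where $\mathcal C$ might be singular.

\begin{lemma}\label{lem:boundary}
The curve $\mathcal C$ is smooth at every point outside $(\C^*)^2$.
\end{lemma}

\begin{proof}
The corner coefficients of $\tilde P$ are nonzero, so $\mathcal C$ avoids the four corners. Consider a point $(z_0,0)$; the other three sides are treated in the same way. A branch through this point has a parameter $t$ with $w=t^b$ and $\log(z/z_0)=c't^j+\cdots$, where $c'\neq0$. On a small circle $|t|=\varepsilon$, the function $\log|z/z_0|$ changes sign at least $2j$ times. So the branch meets the torus $|z|=|z_0|$, $|w|=\varepsilon^b$ in at least $2j$ points. By (F1), there is only one branch and $j=1$.
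\end{proof}

\begin{lemma}\label{lem:node}
All cofactors of $K(z,w)$ vanish at a node $(z_0,w_0)$.
\end{lemma}

\begin{proof}
Suppose not. Then $\adj K(z_0,w_0)=\psi\psi^*$, where $\psi$ and $\psi^*$ are nonzero right and left null vectors. In the quotient of the lattice by $\LL$, let $\mathcal G_1$ consist of the edges whose black end is in the support of $\psi$. Let $\mathcal G_2$ consist of the edges whose white end is in the support of $\psi^*$.

Assume first that $\mathcal G_1$ and $\mathcal G_2$ have no common edge. Then they have no common vertex, so their cycles have zero intersection numbers on the torus. The cycles of one of them, say $\mathcal G_1$, therefore fail to span the first homology. Some nonzero real cohomology class $(\beta_1,\beta_2)$ is then a gradient on $\mathcal G_1$. Only edges of $\mathcal G_1$ enter the equation $K\psi=0$. Multiplying $\psi$ by suitable phases thus gives a null vector of $K(z_0e^{\ii t\beta_1},w_0e^{\ii t\beta_2})$ for every real $t$. This contradicts (F1).

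So there is an edge $\tw\tb$ with $\psi(\tb)\psi^*(\tw)\ne0$. Adding $\varepsilon$ to its weight replaces $P$ by $P_\varepsilon=P+\varepsilon P_1$, where $P_1$ has real coefficients and $P_1(z_0,w_0)\ne0$. The Hessian of $P$ is definite. Hence, for one sign of $\varepsilon$, the polynomial $P_\varepsilon$ has no real zero in a fixed neighborhood of the node. But the node is an isolated complex solution of $P=\partial_wP=0$. For small $\varepsilon$, the system $P_\varepsilon=\partial_wP_\varepsilon=0$ therefore has a solution nearby. That solution is not real, which contradicts (F2) for the perturbed weights.
\end{proof}

\begin{lemma}\label{lem:regular}
The poles of the matrix valued form $E\,dz$ on $\Sigma$ are bounded by $2D_\infty$.
\end{lemma}

\begin{proof}
The projection $E$ is the residue in $w$ of $(w-M)^{-1}$. By \eqref{cramer},
\[
E\,dz=-\frac{Q\,dz}{w\,\partial_wP}.
\]
Over $(\C^*)^2$, the form $dz/\partial_wP=-dw/\partial_zP$ is holomorphic at smooth points and has simple poles over the nodes. These poles cancel by Lemma \ref{lem:node}.

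Now let $p$ lie over a point outside $(\C^*)^2$. Choose $\lambda\in\C^*$ with $(z(p),\lambda)\notin\mathcal C$, and put $G(z)=(\lambda-M(z))^{-1}$. This matrix is holomorphic near $z(p)$. For $z(p)\in\C^*$ this follows from \eqref{cramer}, and for $z(p)\in\{0,\infty\}$ from the holomorphy of $M$ there. In the coordinate $\mu=(\lambda-w)^{-1}$, formula \eqref{Ptilde} gives
\[
\det(\mu-G(z))=\mu^k\,\tilde P(z,\lambda-\mu^{-1})/\tilde P(z,\lambda),
\]
which is a local equation of $\mathcal C$. Moreover $E=\adj(\mu-G)/\partial_\mu\det(\mu-G)$. Let $\zeta=z$ if $z(p)$ is finite, and $\zeta=1/z$ otherwise. By Lemma \ref{lem:boundary}, the form $d\zeta/\partial_\mu\det(\mu-G)$ is holomorphic at $p$, and hence so is $E\,d\zeta$. Since $dz=-z^2\,d(1/z)$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:curve}]
(1) At each point of $\Sigma$, some entry of $u$ has a pole of exactly the order prescribed by $D$. Since $E=uu^*$, Lemma \ref{lem:regular} shows that every entry of $u^*dz$ has divisor at least $D-2D_\infty$.

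Suppose that a form on $\Sigma$ has poles bounded by $D_\infty$. Its sum over the fibers of $z$ is a form on $\mathbb P^1$ with at most one simple pole, and so is zero. We use this twice.

First let $F$ be a function with $\operatorname{div}F\ge-D+D_\infty$. The form $Fu^*dz$ has poles bounded by $D_\infty$, so the sum of $F(p)u^*(p)$ over a generic fiber vanishes. Multiplying by $u(q)$, for $q$ in that fiber, and using \eqref{orth} gives $F=0$.

Next let $\eta$ be a form with $\operatorname{div}\eta\ge D-D_\infty$. Then $\eta u$ has poles bounded by $D_\infty$. Summing over a fiber and multiplying by $u^*(q)$ gives $\eta=0$.

Thus both terms on the left of the Riemann--Roch formula for $D-D_\infty$ vanish. The degree is $g-1$, and the class is not effective.

(2) A null vector of $K(z,w)$ cannot vanish on row $0$. Otherwise it would give a null vector for every $w$, contrary to (F1). So restriction to row $0$ identifies the null lines over a compact oval with the lines spanned by $u$. The vector $u$ is real on the oval and never vanishes. By (F3), $D$ has odd degree on each compact oval, while $D_\infty$ does not meet these ovals.

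Take $p\in A_0$. The unique effective divisor in the class $D-D_\infty+p$ is invariant under conjugation. It has odd degree on each compact oval, because a real meromorphic function has an even number of zeros and poles on each oval. Its total degree is $g$, so it consists of one point on each compact oval. It is also the zero divisor of $q\mapsto\theta(\xi+\int_p^q\omega)$. On a curve of genus $g$ with $g+1$ real ovals, such divisors correspond exactly to the vectors $\xi\in\R^g/\Z^g$; see \cite[Chapter VI]{Fay73} and \cite{BCT23}.

(3) The oval $A_j$ meets $\gamma$ at the points where $\mathrm{Log}(A_j)$ crosses the positive vertical half-axis. Near such a point $\log z$ is a local coordinate, and the intersection is positive when $\log|z|$ increases along $A_j$. Hence $A_j\circ\gamma$ is the clockwise winding number of $\mathrm{Log}(A_j)$ around the origin, which is $\delta_{j1}$.

The class $\gamma-B_1$ thus has zero intersection with every $A_j$. It is therefore a combination of the $A_j$, and is fixed by conjugation. But conjugation reverses both $\gamma$ and $B_1$, so this class is zero.
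\end{proof}

\end{document}
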